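\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mB}{\mathbf{B}}
\newcommand{\mC}{\mathbf{C}}
\newcommand{\mD}{\mathbf{D}}
\newcommand{\mE}{\mathbf{E}}
\newcommand{\mF}{\mathbf{F}}
\newcommand{\mG}{\mathbf{G}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mJ}{\mathbf{J}}
\newcommand{\mL}{\mathbf{L}}
\newcommand{\mP}{\mathbf{P}}
\newcommand{\mQ}{\mathbf{Q}}
\newcommand{\mR}{\mathbf{R}}
\newcommand{\cG}{\mathcal{G}}
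\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\mHC}{m_{HC}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Hypocoercivity index and short time decay for semi-dissipative Hamiltonian ODEs and DAEs with unbounded operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For linear semi-dissipative Hamiltonian ODEs and DAEs in Hilbert spaces, with arbitrary unbounded generators, the short time decay of the propagator norm is characterized by stationary conditions of Kalman type.
A real-valued hypocoercivity index is introduced and shown to determine the decay exponent.
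A refined condition determines the decay up to universal constants, whereas the simpler conditions are shown to incur a loss.
Under additional assumptions the leading coefficient is computed.
The results are applied to a shear flow, to gas networks, and to the kinetic Fokker--Planck equation with confinement.
\end{abstract}

\section{Introduction}

When dissipation acts on only a part of the state, the energy of a solution may start to decay very slowly.
For matrices, the order of this initial decay can be read off from the coefficients of the equation.
In this paper we show how to do so for every contraction semigroup in a Hilbert space, and also in the presence of algebraic constraints.

We consider differential-algebraic equations (DAEs)
\begin{equation}\label{DAE}
 \frac{\mathrm d}{\mathrm dt}\mE x(t)=\mA x(t)\,,\qquad t\ge0\,,
\end{equation}
in a complex Hilbert space $\cX$, where $\mE=\mE^*\ge0$ is bounded and $\mA$ is a possibly unbounded operator with domain $D(\mA)$.
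Ordinary differential equations (ODEs) correspond to $\mE=\mI$.
We write
\[
 \|x\|_\mE:=\|\mE^{1/2}x\|\,,\qquad
 \fr(x,x'):=-\tfrac12\big(\ip{\mA x}{x'}+\ip{x}{\mA x'}\big)\,,\qquad
 \fr[x]:=\fr(x,x)\,.
\]
If $\mA=\mJ-\mR$ with $\mJ$ skew-symmetric and $\mR$ symmetric, then $\fr[x]=\ip{\mR x}{x}$; but such a splitting need not exist.

\begin{definition}
The DAE~\eqref{DAE} is \emph{semi-dissipative Hamiltonian} if $\fr[x]\ge0$ on $D(\mA)$.
It is \emph{regular} if, in addition, $\mE-\mA:D(\mA)\to\cX$ is bijective.
A \emph{solution} is a function $x:[0,\infty)\to D(\mA)$ with $\mE^{1/2}x\in C^1$ that satisfies~\eqref{DAE}.
The \emph{propagator norm} $\|S(t)\|$ is the supremum of $\|x(t)\|_\mE$ over all solutions with $\|x(0)\|_\mE=1$, and we set
\[
 \delta(t):=1-\|S(t)\|^2 .
\]
\end{definition}

Throughout, \eqref{DAE} is assumed to be regular and to have such a solution, i.e.\ non-trivial dynamics.

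\medskip
Hypocoercivity~\cite{Vi09} concerns exponential decay in spite of degenerate dissipation.
For bounded $\mA$ and $\mE=\mI$, the \emph{hypocoercivity index (HC-index)} is the smallest $m\in\N_0$ such that $\sum_{j=0}^m\fr[\mA^jx]\ge c\|x\|^2$ for some $c>0$.
For matrices of HC-index $m$, Achleitner, Arnold and Carlen~\cite[Theorem~2.7]{AAC} proved that
\begin{equation}\label{known}
 \|S(t)\|=1-c\,t^{2m+1}+\bigO(t^{2m+2})\quad\text{for }t\to0+\,,
\end{equation}
with an explicit $c>0$.
Achleitner, Arnold and Mehrmann~\cite[Proposition~3]{AAM} extended the index and~\eqref{known} to finite-dimensional DAEs by means of a staircase form, and named the infinite-dimensional case as a further goal.
For bounded $\mA$ and $\mE=\mI$, \eqref{known} holds with remainder $o(t^{2m+1})$, see~\cite[Theorem~4.1]{AAMN} and~\cite{AEMN}.

For unbounded generators there are explicit computations for kinetic models~\cite{GM}, sufficient conditions based on $\Gamma$-calculus~\cite{Mo}, and two-sided bounds for direct sums of bounded modes $\eta\mJ-\mR$ \cite{AAMN2,RG1}.
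The most general results that we know are those of Roschkowski and Gernandt~\cite{RG2}.
They transfer a known short time decay between systems with the same conservative part and comparable dissipation, and from one (possibly unbounded) mode to a direct sum of modes.
None of these works gives a necessary and sufficient condition on a general unbounded generator.

\smallskip
Our main results are the following.
\begin{itemize}
\item We define an HC-index $\mHC\in[0,\infty]$ directly from the pair $(\mE,\mA)$, without a staircase form. It extends the earlier definitions, and for \emph{every} system~\eqref{DAE} it satisfies (Theorem~\ref{th:index})
\[
 \limsup_{t\to0+}\frac{\log(1-\|S(t)\|)}{\log t}=2\mHC+1\,.
\]
\item A stationary quantity $\gamma(t)$ determines the decay itself up to universal constants: $\frac12\delta(t)\le\gamma(t)\le\frac43\delta(13t)$ whenever $\delta(13t)\le\frac12$ (Theorem~\ref{th:two}). This yields a necessary and sufficient condition for $\|S(t)\|\le1-ct^a$, for each real $a\ge1$.
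\item Every real exponent $a\ge1$ occurs. The Kalman inequality of any fixed length fails to be necessary for a given exponent. Kalman sums of unbounded length lose exactly a power of $\log\log(1/t)$ (Corollary~\ref{cor} and Theorem~\ref{th:opt}).
\item For sectorial generators, a finite Kalman sum is necessary and sufficient, with no loss (Theorem~\ref{th:sect}).
\item Under two further hypotheses, the leading coefficient in~\eqref{known} is given by the same formula as for matrices (Theorem~\ref{th:coef}). No modal decomposition is required.
\end{itemize}

The main tool is a Fourier transform of solutions with a time window.
It comes from the proof of the resolvent (Hautus) test for exact observability by Burq and Zworski~\cite{BZ} and Miller~\cite{Mi}.
That test does not distinguish between matrices of different finite index.
We therefore combine it with higher powers of the generator, and adapt the window to their number.

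Section~\ref{sec:DAE} reduces~\eqref{DAE} to an ODE and defines the index.
Section~\ref{sec:short} contains the theorems above, and Section~\ref{sec:ex} the applications.

\section{Linear time-invariant DAE systems in Hilbert spaces}\label{sec:DAE}

\subsection{The underlying ODE}

The following sequences replace the powers of $\mA$ in the Kalman condition.

\begin{definition}
A \emph{chain} of length $k\in\N$ and frequency $\omega\in\R$ consists of vectors $x_0,\dots,x_{k-1}\in D(\mA)$ and $x_k\in\cX$ with
\[
 \mE x_{j+1}=(\mA-i\omega\mE)x_j\,,\qquad 0\le j<k\,.
\]
\end{definition}

The reduction to an ODE uses the standard theory of dissipative linear relations; see~\cite{GHR,MZ} for related treatments of DAEs.

\begin{lemma}\label{lem:red}
There are a closed subspace $\cH\subset\cX$ and a generator $\mG$ of a contraction semigroup $S(t)$ on $\cH$ with the following properties.
\begin{enumerate}[(i)]
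\item The map $x\mapsto\mE^{1/2}x$ is a bijection from the solutions of~\eqref{DAE} onto the orbits $S(\cdot)y$, $y\in D(\mG)$. Hence the propagator norm is the operator norm of $S(t)$.
\item For a chain of length $k$, the vector $y:=\mE^{1/2}x_0$ lies in $D(\mG^k)$. The vectors
\begin{equation}\label{yj}
 y_j:=(\mG-i\omega)^jy
\end{equation}
satisfy $y_j=\mE^{1/2}x_j$ and $\ip{\mG y_j}{y_l}=\ip{\mA x_j}{x_l}$ for $j,l<k$, and $\|y_k\|\le\|x_k\|_\mE$.
\item For $y\in D(\mG^{k+1})$ and $\omega\in\R$ there is a chain with $\mE^{1/2}x_j=y_j$ for $0\le j\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cG:=\{(\mE^{1/2}x,w):x\in D(\mA),\ w\in\cX,\ \mA x=\mE^{1/2}w\}$.
For $(y,w)\in\cG$ we have $\Re\ip wy=-\fr[x]\le0$.
Given $f\in\cX$, solve $(\mE-\mA)x=\mE^{1/2}f$.
Then $y:=\mE^{1/2}x$ satisfies $(y,y-f)\in\cG$.

Let $\cH$ be the closure of the set of first components of $\cG$, and $\mP$ the orthogonal projection onto $\cH$.
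We claim that $(0,f)\in\cG$ if and only if $f\perp\cH$.
If $(0,f),(y,w)\in\cG$, then $\Re\ip{w+\alpha f}{y}\le0$ for all $\alpha\in\C$, so $f\perp y$.
If $f\perp\cH$ and $(y,y-f)\in\cG$, then $\|y\|^2=\Re\ip{y-f}{y}\le0$, so $(0,f)\in\cG$.
Therefore $\mG y:=\mP w$, for $(y,w)\in\cG$, defines an operator in $\cH$ whose graph is contained in $\cG$.
It is densely defined and dissipative, and $\mI-\mG$ is onto.
By the Lumer--Phillips theorem it generates a contraction semigroup.

If $x$ is a solution and $y=\mE^{1/2}x$, then $(y,\dot y)\in\cG$ and $\dot y\in\cH$, so $\dot y=\mG y$.
Conversely, an orbit $y$ in $D(\mG)$ comes from exactly one solution, namely $x=(\mE-\mA)^{-1}\mE^{1/2}(y-\dot y)$.
This proves (i).
For a chain we have $(\mE^{1/2}x_j,\mE^{1/2}x_{j+1}+i\omega\mE^{1/2}x_j)\in\cG$ for $j<k$.
Thus $(\mG-i\omega)\mE^{1/2}x_j=\mP\mE^{1/2}x_{j+1}$, and $\mP$ can be omitted if $j+1<k$.
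This gives (ii).
For (iii), choose $x_j\in D(\mA)$ with $\mE^{1/2}x_j=y_j$ and $\mA x_j=\mE^{1/2}\mG y_j$.
\end{proof}

We use the symbol $\fr$ also for the corresponding form of $\mG$, so that $\fr[y]=-\Re\ip{\mG y}{y}$, and we keep the notation~\eqref{yj}.
By Lemma~\ref{lem:red} and the density of $D(\mG^{k+1})$ in $D(\mG^k)$, the conditions on chains in the next subsection are equivalent to the same conditions on $(y_0,\dots,y_k)$, $y\in D(\mG^k)$, with $\|\cdot\|$ in place of $\|\cdot\|_\mE$.
All proofs use the latter form.

\subsection{The hypocoercivity index}

For $\mu\ge0$, $\tau>0$ and a chain of length $k$, set
\[
 \cK_{k,\mu}(\tau):=\sum_{j=0}^{k-1}\Big(\tau^{2(j-\mu)}\,\fr[x_j]+\tau^{2j+2}\,\|x_{j+1}\|_\mE^2\Big).
\]
For $(y_0,\dots,y_k)$ we denote this expression by $\cK_{k,\mu}(\tau,\omega;y)$.

\begin{definition}\label{def:index}
Condition $(K_{k,\mu})$ holds if there is $c>0$ such that
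\[
 \cK_{k,\mu}(\tau)\ge c\,\|x_0\|_\mE^2
\]
for all $\tau\in(0,1]$ and all chains of length $k$, of any frequency.
The \emph{HC-index} $\mHC\in[0,\infty]$ of~\eqref{DAE} is the infimum of all $\mu\ge0$ such that $(K_{k,\mu})$ holds for some $k\in\N$.
\end{definition}

The terms with $\fr$ form a weighted Kalman sum.
The other terms restrict attention to vectors whose frequency is within $\bigO(1/\tau)$ of $\omega$.
For $k=\tau=1$ and $\mE=\mI$ one obtains the Hautus test $\fr[x]+\|(\mA-i\omega)x\|^2\ge c\|x\|^2$.

To describe $\delta$ beyond its exponent, we use two functions of $t>0$.

\begin{definition}
Taking infima over all chains of length $k$, of any frequency, with $\|x_0\|_\mE=1$, let
\begin{align*}
 \gamma_k(t)&:=\inf\bigg\{\sum_{j,l=0}^{k-1}\frac{2\,t^{j+l+1}}{j!\,l!\,(j+l+1)}\,\fr(x_j,x_l)+\frac{t^{2k}}{(k!)^2}\|x_k\|_\mE^2\bigg\},\\
 \kappa_k(t)&:=\inf\bigg\{\sum_{j=0}^{k-1}\frac{t^{2j+1}}{(j!)^2}\,\fr[x_j]+\frac{t^{2k}}{(k!)^2}\|x_k\|_\mE^2\bigg\}.
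\end{align*}
We call $\gamma:=\inf_k\gamma_k$ the \emph{Gram function} and $\kappa:=\inf_k\kappa_k$ the \emph{Kalman function} of~\eqref{DAE}.
\end{definition}

The Hilbert matrix $[1/(j+l+1)]$ in $\gamma_k$ also appears in the analysis of bounded generators in~\cite{AEMN}.

\section{Short time behavior}\label{sec:short}

\subsection{Expansion and localization of solutions}

Completing $D(\mG)$ with respect to the semi-norm $(2\fr)^{1/2}$ gives a Hilbert space and a map $\mC$ into it with $\ip{\mC y}{\mC y'}=2\fr(y,y')$.
This map is bounded for the graph norm of $\mG$.
The energy loss $\fd_t[y]:=\|y\|^2-\|S(t)y\|^2$ satisfies
\begin{equation}\label{energy}
 \fd_t[y]=\int_0^t\|\mC S(s)y\|^2\dd s\le\|y\|^2\quad\text{for }y\in D(\mG)\,,\qquad
 \delta(t)=\inf_{\|y\|=1}\fd_t[y]\,.
\end{equation}
By density, the infimum may be restricted to $D(\mG^n)$ for any $n$.
The function $\delta$ is non-decreasing, and $\delta(t)=\bigO(t)$.

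\begin{lemma}\label{lem:taylor}
For $y\in D(\mG^k)$ and $\omega\in\R$, let $h_t[y]:=\int_0^t\big\|\sum_{j<k}\frac{s^j}{j!}\mC y_j\big\|^2\dd s$. Then
\[
 \big|\fd_t[y]^{1/2}-h_t[y]^{1/2}\big|\le\frac{t^k}{k!}\|y_k\|\,.
\]
\end{lemma}

\begin{proof}
By density we may assume $y\in D(\mG^{k+1})$. Taylor's formula gives
\[
 e^{-i\omega s}\mC S(s)y-\sum_{j<k}\frac{s^j}{j!}\mC y_j
 =\int_0^s\frac{(s-\sigma)^{k-1}}{(k-1)!}e^{-i\omega\sigma}\mC S(\sigma)y_k\dd\sigma\,.
\]
By Young's convolution inequality and~\eqref{energy}, the $L^2(0,t)$-norm of the right side is at most $\frac{t^k}{k!}\fd_t[y_k]^{1/2}\le\frac{t^k}{k!}\|y_k\|$.
\end{proof}

Note that $h_t[y]$ is the double sum in the definition of $\gamma_k$.

\begin{lemma}\label{lem:loc}
Let $y\in D(\mG^{k+1})$ with $\|y\|=1$, and let $\phi\in H^k(\R)$ be supported in $[0,T]$. Set
\[
 z(\omega):=\int_0^T\phi(s)e^{-i\omega s}S(s)y\dd s\,,\qquad z_j(\omega):=(\mG-i\omega)^jz(\omega)\,.
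\]
For $0\le j\le k$ and every bounded operator $\mB$ from $D(\mG)$ into a Hilbert space,
\begin{equation}\label{planch}
 \frac1{2\pi}\int_\R\|\mB z_j(\omega)\|^2\dd\omega=\int_0^T|\phi^{(j)}(s)|^2\|\mB S(s)y\|^2\dd s\,.
\end{equation}
In particular, fix a real $\chi\in C_c^\infty(0,1)$ with $\int\chi^2=1$ and take $\phi(s)=\chi(s/t)$, $T=t$. Then there is $M=M(k,\chi)$ such that, for $\theta\in(0,1]$,
\begin{equation}\label{avg}
 \frac1{2\pi t}\int_\R\cK_{k,\mu}(\theta t,\omega;z(\omega))\dd\omega\le M\Big(\theta^{-2\mu}\,t^{-2\mu-1}\,\fd_t[y]+\theta^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
The $j$-th derivative of $e^{-i\omega s}S(s)y$ is $(\mG-i\omega)^je^{-i\omega s}S(s)y$.
Integration by parts yields $z_j(\omega)=(-1)^j\int\phi^{(j)}(s)e^{-i\omega s}S(s)y\dd s$, so \eqref{planch} is Plancherel's theorem.
For~\eqref{avg}, use \eqref{planch} with $\mB=\mC$ and with $\mB=\mI$, together with~\eqref{energy} and $\|\phi^{(j)}\|_\infty=t^{-j}\|\chi^{(j)}\|_\infty$.
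\end{proof}

\subsection{Characterization of the decay}

\begin{theorem}\label{th:two}
Let $t>0$, $k\in\N$ and $H_k:=1+\frac12+\dots+\frac1k$. Then
\begin{alignat}{2}
 \tfrac12\,\delta(t)&\le\gamma_k(t)\,,\qquad&
 \|S(13t)\|^2\,\gamma_k(t)&\le\tfrac23\,\delta(13t)+12\,(e/3)^{2k}\,,\label{gam}\\
 \tfrac34\,\delta(t/2)&\le\kappa_k(t)\,,\qquad&
 \|S(8H_kt)\|^2\,\kappa_k(t)&\le\frac{\delta(8H_kt)}{3H_k}+4^{1-k}\,.\label{kap}
\end{alignat}
In particular, $\frac12\delta(t)\le\gamma(t)\le\frac43\delta(13t)$ whenever $\delta(13t)\le\frac12$.
\end{theorem}

\begin{proof}
\emph{Lower bounds.}
The first inequality in~\eqref{gam} follows directly from Lemma~\ref{lem:taylor}.
The same lemma at time $t/2$, with the triangle inequality in $L^2(0,t/2)$, gives
\[
 \fd_{t/2}[y]^{1/2}\le\sum_{j<k}2^{-j}\,\frac{t^{j+1/2}}{j!}\fr[y_j]^{1/2}+2^{-k}\,\frac{t^k}{k!}\|y_k\|\,.
\]
The Cauchy--Schwarz inequality and $\sum_j4^{-j}\le\frac43$ give the first inequality in~\eqref{kap}.

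\emph{Windows.}
We use iterated convolutions, as in~\cite[\S1.3]{Ho}.
For $a_1,\dots,a_k>0$ let $b:=\sum_ja_j$, $T:=2b$, and
\[
 \phi:=1_{[0,b]}*\big(a_1^{-1}1_{[0,a_1]}\big)*\dots*\big(a_k^{-1}1_{[0,a_k]}\big).
\]
Then $0\le\phi\le1$, $\phi$ is supported in $[0,T]$, and $\int\phi=b$.
Hence $\int\phi^2\ge T/4$.
Differentiating one of the last $k$ factors produces a difference quotient, so $\|\phi^{(j)}\|_\infty\le2^j/(a_1\cdots a_j)$ for $j\le k$.
Let $y$ and $z$ be as in Lemma~\ref{lem:loc}. Then
\begin{equation}\label{mass}
 \frac1{2\pi}\int_\R\|z(\omega)\|^2\dd\omega\ge\frac T4\,\|S(T)y\|^2 .
\end{equation}

\emph{Upper bound for $\gamma_k$.}
Take $a_j=6t/k$.
Then $T=12t$ and $\frac{t^k}{k!}\|\phi^{(k)}\|_\infty\le(e/3)^k$.
By Lemma~\ref{lem:taylor},
\[
 \gamma_k(t)\|z(\omega)\|^2\le2\,\fd_t[z(\omega)]+3\,\frac{t^{2k}}{(k!)^2}\|z_k(\omega)\|^2 .
\]
We integrate in $\omega$, using \eqref{mass} and \eqref{planch} with $\mB=(\mI-S(t)^*S(t))^{1/2}$ and $\mB=\mI$.
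Since $\int_0^{12t}\fd_t[S(s)y]\dd s\le t\,\fd_{13t}[y]$ by~\eqref{energy}, we obtain
\[
 3t\,\gamma_k(t)\|S(13t)y\|^2\le2t\,\fd_{13t}[y]+36t\,(e/3)^{2k}.
\]
Letting $\|S(13t)y\|\to\|S(13t)\|$ proves~\eqref{gam}.

\emph{Upper bound for $\kappa_k$.}
Take $a_j=4t/j$.
Then $T=8H_kt$ and $\frac{t^j}{j!}\|\phi^{(j)}\|_\infty\le2^{-j}$.
Inserting $z(\omega)$ in the definition of $\kappa_k$ and integrating gives
\[
 \frac T4\,\kappa_k(t)\|S(T)y\|^2\le\frac t2\sum_{j<k}4^{-j}\,\fd_T[y]+4^{-k}T\,.
\]
Letting $\|S(T)y\|\to\|S(T)\|$ proves~\eqref{kap}.
The last assertion follows from~\eqref{gam} as $k\to\infty$.
\end{proof}

Below, $f\gtrsim g$ means that $f(t)\ge c\,g(t)$ for some $c>0$ and all small $t>0$.

\begin{corollary}\label{cor}
Let $\mu\ge0$.
\begin{enumerate}[(a)]
\item $\delta\gtrsim t^{2\mu+1}$ if and only if $\gamma\gtrsim t^{2\mu+1}$. Likewise, $\delta\lesssim t^{2\mu+1}$ if and only if $\gamma\lesssim t^{2\mu+1}$.
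\item If $\delta\gtrsim t^{2\mu+1}$, then $\kappa\gtrsim t^{2\mu+1}$. If $\kappa\gtrsim t^{2\mu+1}$, then $\delta\gtrsim t^{2\mu+1}\big(\log\log\frac1t\big)^{-2\mu}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Only the last claim is not immediate.
For small $T$ take $k=\lceil(2\mu+2)\log(1/T)\rceil$ and $t=T/(8H_k)$.
Then $4^{-k}\le T^{2\mu+2}$, and $H_k$ is of order $\log\log(1/T)$.
By~\eqref{kap},
$\delta(T)/H_k\ge c\,(T/H_k)^{2\mu+1}-12\,T^{2\mu+2}$, and the last term is negligible.
\end{proof}

We can now prove the counterpart of~\eqref{known}.

\begin{theorem}\label{th:index}
Let $\mu\ge0$.
\begin{enumerate}[(a)]
\item If $(K_{k,\mu})$ holds for some $k$, then $\delta\gtrsim t^{2\mu+1}$.
\item If $\delta\gtrsim t^{2\mu+1}$, then $(K_{k,\nu})$ holds for every $k>\mu+\frac12$, with $\nu=\frac{2k\mu}{2k-2\mu-1}$.
\end{enumerate}
Consequently, with the convention $\log0=-\infty$,
\begin{equation}\label{exponent}
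 \limsup_{t\to0+}\frac{\log(1-\|S(t)\|)}{\log t}=2\mHC+1\,.
\end{equation}
\end{theorem}

\begin{proof}
(a) Let $t\le1$. Apply $(K_{k,\mu})$ with $\tau=\theta t$ to $z(\omega)$ and integrate.
By \eqref{planch} and~\eqref{avg},
\[
 c\,(1-\fd_t[y])\le M\big(\theta^{-2\mu}t^{-2\mu-1}\fd_t[y]+\theta^2\big).
\]
Fix $\theta$ with $M\theta^2\le c/2$.
Then $\frac c2\,t^{2\mu+1}\le(c+M\theta^{-2\mu})\,\fd_t[y]$, which proves (a).

(b) By monotonicity, the assumed bound holds on $(0,1]$ with a smaller constant.
The first inequality in~\eqref{kap} then gives
\[
 c\,\|y\|^2\le\sum_{j<k}t^{2(j-\mu)}\fr[y_j]+t^{2k-2\mu-1}\|y_k\|^2 ,\qquad 0<t\le1\,.
\]
Define $\tau\in[t,1]$ by $\tau^{2k}=t^{2k-2\mu-1}$.
Then $t^{2j}\le\tau^{2j}$ and $t^{-2\mu}=\tau^{-2\nu}$, and $\tau$ takes all values in $(0,1]$.
This proves (b).

Since $\frac12\delta\le1-\|S\|\le\delta=\bigO(t)$, the left side of~\eqref{exponent} is the infimum of all $a\ge1$ with $\delta\gtrsim t^a$.
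So \eqref{exponent} follows from (a), and from (b) as $k\to\infty$.
\end{proof}

\begin{remark}
Comparing \eqref{exponent} with~\eqref{known} shows that Definition~\ref{def:index} reproduces the HC-index of~\cite{AAM} for matrix pencils with non-trivial dynamics, and that of~\cite{AAMN} for bounded operators.
\end{remark}

\subsection{Optimality}

One might hope that the exponent is always an odd integer, and that the losses in Theorem~\ref{th:index}(b) and Corollary~\ref{cor}(b) can be removed.
All three hopes fail.

\begin{theorem}\label{th:opt}
Let $\mu>0$. Each of the following occurs for some semi-dissipative Hamiltonian ODE.
\begin{enumerate}[(a)]
\item $\|S(t)\|=\exp\big(-\frac{t^{2\mu+1}}{4^\mu(2\mu+1)}\big)$ for $t\le2$. In particular, $\mHC=\mu$.
\item $\|S(t)\|\le\exp(-t^{2\mu+1})$ for $t\le1$, but $(K_{k,\mu})$ fails for every $k$.
\item $\kappa\gtrsim t^{2\mu+1}$, but $\delta(t_n)\le C\,t_n^{2\mu+1}\big(\log\log\frac1{t_n}\big)^{-2\mu}$ for a constant $C$ and a sequence $t_n\to0+$.
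\end{enumerate}
In (a) and (c), $\mA=\mJ-\mR$ with $\mJ$ skew-adjoint and $0\le\mR\le\mI$.
\end{theorem}

\begin{proof}
(a) For measurable $r:\R\to[0,1]$, consider $\mG=-\partial_\xi-r$ in $L^2(\R)$ with domain $H^1(\R)$. Then
\begin{equation}\label{transport}
 (S(t)y)(\xi)=e^{-\int_{\xi-t}^\xi r}\,y(\xi-t)\,,\qquad
 \|S(t)\|=\exp\Big(-\inf_\xi\int_{\xi-t}^\xi r\Big),\qquad
 \fr[y]=\int r|y|^2 .
\end{equation}
Take $r(\xi)=\min(1,|\xi|^{2\mu})$.

\smallskip
(b) For an integer $k>\mu$, let $\mG_0=\mJ_0-\mR_0$ be a matrix of HC-index $k$, for instance a skew-symmetric tridiagonal chain of size $k+1$ that is damped at one end~\cite{AAC}.
By~\eqref{known} and submultiplicativity, $-\log\|e^{s\mG_0}\|\ge c_k\,s\min(1,s)^{2k}$ for all $s>0$, with some $c_k\in(0,1]$.
For integers $\beta\ge1/c_k$ let
\[
 \mG:=\beta\mG_0-\eps\mI\,,\qquad \eps:=(c_k\beta^{2k+1})^{-\mu/(k-\mu)}\le1\,.
\]
Then $-\log\|e^{t\mG}\|\ge\eps t+c_k\beta t\min(1,\beta t)^{2k}$.
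For $1/\beta\le t\le1$ this is at least $t\ge t^{2\mu+1}$.
For $t\le1/\beta$ it is at least $t\,\eps^{1-\mu/k}(c_k\beta^{2k+1}t^{2k})^{\mu/k}=t^{2\mu+1}$.
So the direct sum over all $k$ and $\beta$ has the stated decay.

Choose a unit vector $y$ with $\mR_0\mG_0^jy=0$ for $j<k$, and take $\omega=0$.
Then $\|y_j\|=\bigO(\beta^j)$, and $\fr[y_j]=\eps\|y_j\|^2$ for $j<k$.
Hence, for $\theta\in(0,1]$,
\[
 \cK_{k,\mu}(\theta/\beta,0;y)\le C_k\big(\eps\beta^{2\mu}\theta^{-2\mu}+\theta^2\big).
\]
Since $\eps\beta^{2\mu}\to0$ as $\beta\to\infty$, condition $(K_{k,\mu})$ fails for the direct sum.
It then fails for all smaller $k$ as well.

\smallskip
(c) Let $\eps,\ell\in(0,1)$. In~\eqref{transport} take $r=\eps$ on $I:=(0,\ell)$ and $r=1$ elsewhere.
Then $\delta(\ell)\le2\eps\ell$.
We first prove that
\begin{equation}\label{bang}
 \kappa(t)\ge\frac{t\,\eps^{1-\theta}}{1+e^4}\,,\qquad\theta:=\exp(-e\ell/t)\,,\quad 0<t\le1\,.
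\end{equation}
The argument is a variant of Bang's real-variable approach to quasi-analyticity~\cite{Ba}.

Fix $k$, $\omega$ and a unit vector $y\in D(\mG^k)$.
Write the expression in the definition of $\kappa_k(t)$ as $t\sigma^2$ with $\sigma>0$, and let $\Sigma:=\sigma\eps^{-1/2}$.
Let $\mP$ be multiplication by $1_{\R\setminus I}$, and set $N_j(s):=\frac{t^j}{j!}\|\mP S(s)y_j\|$.
Then $N_k\le\sigma$, and for $j<k$,
\[
 N_j(0)\le\sigma\,,\qquad N_j(s)\le\Sigma\,,\qquad N_j(s)\le N_j(0)+\frac{j+1}t\int_0^sN_{j+1}\,.
\]
These follow, respectively, from $\|\mP y_j\|^2\le\fr[y_j]$, from $\eps\|y_j\|^2\le\fr[y_j]$, and from differentiating $e^{-i\omega s}S(s)y_j$.
Define
\[
 n(s):=\big(1+\tfrac12\log\tfrac1\eps\big)e^{-es/t}-1\,,\qquad U_j(s):=\Sigma\,e^{j-n(s)} .
\]
The function $n$ decreases, $U_j\ge\sigma$, and $U_j'=\frac{n+1}t\,U_{j+1}$.
We show $N_j\le U_j$ by downward induction; the case $j=k$ is clear.
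If $n(s)<j$, then $N_j(s)\le\Sigma\le U_j(s)$.
Otherwise $n\ge j$ on $[0,s]$, and $N_j(s)\le U_j(0)+\int_0^sU_j'=U_j(s)$.

In particular, $N_0(\ell)\le e\Sigma\eps^{\theta/2}$.
At time $\ell$ the flow has moved $I$ into its complement, so $\|1_Iy\|\le e^\ell N_0(\ell)\le e^2\Sigma\eps^{\theta/2}$.
Moreover $\|\mP y\|\le\sigma\le\Sigma\eps^{\theta/2}$.
Hence $1\le(1+e^4)\sigma^2\eps^{\theta-1}$, which proves~\eqref{bang}.

For a large integer $\Lambda$ now choose
\[
 \tau:=e^{-\Lambda}\,,\qquad\eps:=\tau^{2\mu}\,,\qquad\ell:=\frac{\tau\log\Lambda}{2e}\ge\tau\,.
\]
With $u:=t/\tau\le e^\Lambda$ we have $\theta=\Lambda^{-1/(2u)}$.
We claim that $\Lambda\theta\ge\log u-1$.
This is trivial for $u\le1$.
For $1\le u\le e^{\sqrt\Lambda}$ we have $\Lambda\theta\ge\sqrt\Lambda\ge\log u$.
For larger $u$ we have $\Lambda\theta\ge\Lambda-\frac{\Lambda\log\Lambda}{2u}\ge\Lambda-1\ge\log u-1$.
The claim says that $\tau^{1-\theta}\ge t/e$.
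So \eqref{bang} gives $\kappa(t)\ge c\,t^{2\mu+1}$ on $(0,1]$, with $c$ independent of $\Lambda$.
On the other hand,
\[
 \delta(\ell)\le2\eps\ell=2(2e)^{2\mu}\,\ell^{2\mu+1}(\log\Lambda)^{-2\mu}\,,\qquad\log\Lambda\ge\log\log\tfrac1\ell\,.
\]
The direct sum over all large $\Lambda$ inherits both bounds.
\end{proof}

\subsection{Sectorial generators}

For bounded generators and for parabolic problems, neither the frequency $\omega$ nor the norm terms are needed, and the loss disappears.

\begin{theorem}\label{th:sect}
Assume that $|\Im\ip{\mG y}{y}|\le K(\fr[y]+\|y\|^2)$ on $D(\mG)$.
Let $\mu\ge0$, and let $k>2\mu+1$ be an integer.
Then $\delta\gtrsim t^{2\mu+1}$ if and only if there is $c>0$ with
\begin{equation}\label{sect}
 \sum_{j=0}^k\tau^{2(j-\mu)}\,\fr[\mG^jy]\ge c\,\|y\|^2\qquad\text{for all }\tau\in(0,1],\ y\in D(\mG^{k+1})\,.
\end{equation}
\end{theorem}

\begin{proof}
Assume~\eqref{sect}. By Theorem~\ref{th:index}(a) it suffices to verify $(K_{k+1,\mu})$.
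Let $\|y\|=1$; we may assume that $\cK:=\cK_{k+1,\mu}(\tau,\omega;y)\le1$.
Then $\fr[y]\le1$ and $\tau\|y_1\|\le1$.
From $i\omega=\ip{\mG y}y-\ip{y_1}y$ we get $\tau|\omega|\le2K+1$.
The binomial formula $\mG^jy=\sum_l\binom jl(i\omega)^{j-l}y_l$ gives $\tau^{j-\mu}\fr[\mG^jy]^{1/2}\le(2K+2)^j\cK^{1/2}$.
So \eqref{sect} bounds $\cK$ from below.

Conversely, let $\delta\gtrsim t^{2\mu+1}$.
Applying the Cauchy--Schwarz inequality to the Hermitian and skew-Hermitian parts of $\ip{\mG y}{y'}$ gives
\[
 |\ip{\mG y}{y'}|\le(1+K)\big(\fr[y]+\|y\|^2\big)^{1/2}\big(\fr[y']+\|y'\|^2\big)^{1/2}.
\]
Put $\alpha_j:=\tau^j\|\mG^jy\|$ and $\rho^2:=\sum_{j=0}^k\tau^{2j+1}\fr[\mG^jy]$.
For the pair $\mG^jy$, $\mG^{j+1}y$ with $j<k$ we obtain
\[
 \alpha_{j+1}^2\le(1+K)(\rho+\tau^{1/2}\alpha_j)(\rho+\tau^{1/2}\alpha_{j+1})\,.
\]
Hence $\alpha_{j+1}\le C(\rho+\tau^{1/2}\alpha_j)$, and so $\alpha_k^2\le C'(\rho^2+\tau^k\|y\|^2)$.
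By the first inequality in~\eqref{kap}, $c\,\tau^{2\mu+1}\|y\|^2\le\rho^2+\alpha_k^2$.
Since $k>2\mu+1$, the term $\tau^k\|y\|^2$ can be absorbed for small $\tau$.
This is \eqref{sect} for small $\tau$, and the remaining $\tau$ only change the constant.
\end{proof}

\subsection{The leading coefficient}

The expansion~\eqref{known} survives if slowly decaying solutions cannot escape to high frequencies.
For $m\in\N$ let $b_m:=(2m+1)!\binom{2m}m$ and
\begin{equation}\label{lambda}
 \lambda:=\inf\big\{\fr[\mG^my]:y\in D(\mG^{m+1}),\ \|y\|=1,\ \fr[\mG^jy]=0\text{ for }j<m\big\}.
\end{equation}

\begin{theorem}\label{th:coef}
Let $0<\lambda<\infty$. Assume that the following hold for every $\eps>0$.
\begin{enumerate}[(L1)]
\item There is $K$ such that $(\lambda-\eps)\|y\|^2\le\fr[\mG^my]+K\sum_{j<m}\fr[\mG^jy]$ on $D(\mG^{m+1})$.
\item There are $\tau_0>0$ and a contraction $\mQ$ on $\cH$, with $\mQ\mG$ bounded, such that
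\[
 \|y\|^2-\|\mQ y\|^2\le\eps\,\cK_{m+1,m}(\tau,\omega;y)\qquad\text{for all }\tau\le\tau_0,\ \omega\in\R,\ y\in D(\mG^{m+1})\,.
\]
\end{enumerate}
Then $\mHC=m$ and
\[
 \|S(t)\|=1-\frac\lambda{b_m}\,t^{2m+1}+o(t^{2m+1})\quad\text{for }t\to0+\,.
\]
\end{theorem}

For matrices of HC-index $m$, (L1) holds by compactness and (L2) holds with $\mQ=\mI$.
The constant is then the one found in~\cite{AAC}.
The trial vectors in the first half of the proof are those of~\cite{AAC,AEMN}.

\begin{proof}
We use the shifted Legendre polynomial
\[
 q(\sigma):=\frac1{(2m)!}\frac{\mathrm d^m}{\mathrm d\sigma^m}\big(\sigma^m(\sigma-1)^m\big)=\sum_{l=0}^mp_l\frac{\sigma^{m-l}}{(m-l)!}\,,\qquad p_0=1\,,\quad\int_0^1q^2=\frac1{b_m}\,.
\]
Let $v$ be admissible in~\eqref{lambda}.
Then $\mC S(s)\mG^lv=\frac{s^{m-l}}{(m-l)!}\mC\mG^mv+o(s^{m-l})$ for $l\le m$.
The vector $y:=\sum_lp_lt^l\mG^lv$ tends to $v$ as $t\to0+$, and $\mC S(t\sigma)y=t^mq(\sigma)\mC\mG^mv+o(t^m)$ uniformly in $\sigma\in[0,1]$.
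By~\eqref{energy},
\[
 \limsup_{t\to0+}t^{-2m-1}\delta(t)\le2\lambda/b_m\,.
\]

For the converse, choose unit vectors $y=y^{(t)}\in D(\mG^{m+2})$ with $\fd_t[y]\le\delta(t)+t^{2m+2}$.
Then $\fd_t[y]\le Nt^{2m+1}$ for some $N$ and all small $t$.
Set
\[
 \bar y:=\int_0^t\psi(s)S(s)y\dd s\,,\qquad\psi(s):=\frac{(2m+1)!}{(m!)^2}\,\frac{s^m(t-s)^m}{t^{2m+1}}\,,\qquad\int_0^t\psi=1\,.
\]
We claim that $\|\bar y\|\to1$.
Apply (L2) with $\tau=t$ to $z(\omega)$ and integrate.
By \eqref{planch} and~\eqref{avg} with $\theta=1$,
\[
 \int_0^1\chi(\sigma)^2\big(\|S(t\sigma)y\|^2-\|\mQ S(t\sigma)y\|^2\big)\dd\sigma\le\eps M(N+1)\,.
\]
For $s\le t$ we have $\|S(s)y\|^2\ge1-Nt^{2m+1}$ and $\|\mQ S(s)y-\mQ y\|\le t\|\mQ\mG\|$.
Hence $\liminf\|\mQ y\|^2\ge1-\eps M(N+1)$, and $1\ge\|\bar y\|\ge\|\mQ\bar y\|\ge\|\mQ y\|-t\|\mQ\mG\|$.
As $\eps$ is arbitrary, the claim follows.

For $j\le m$, integration by parts gives $\mG^j\bar y=(-1)^j\int_0^t\psi^{(j)}(s)S(s)y\dd s$.
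Therefore
\[
 2\,\fr[\mG^j\bar y]\le\|\psi^{(j)}\|_{L^2(0,t)}^2\,\fd_t[y]\,.
\]
For $j<m$ the right side is $\bigO(t^{2(m-j)})$.
For $j=m$ we have $\psi^{(m)}(s)=\pm b_mt^{-m-1}q(s/t)$, so it equals $b_mt^{-2m-1}\fd_t[y]$.
Applying (L1) to $\bar y$ yields $\liminf t^{-2m-1}\delta(t)\ge2(\lambda-\eps)/b_m$ for every $\eps>0$.
Finally, $\mHC=m$ by~\eqref{exponent}.
\end{proof}

For $m=1$ the hypotheses can be checked through a micro-macro decomposition.
The next conditions are modeled on those used by Dolbeault, Mouhot and Schmeiser~\cite{DMS} for the large time behavior.

\begin{proposition}\label{prop:mm}
Let $\Pi$ be an orthogonal projection in $\cH$, and $y^\perp:=y-\Pi y$.
Let $\mL$ be self-adjoint in $\Pi\cH$, with $\lambda_1:=\min\operatorname{spec}\mL>0$ and $D(\mL^{1/2})\subset D(\mG^*)$.
Let $\mF:D(\mL)\to D(\mG^*)$ be linear.
Assume that, for some $K$ and all $y\in D(\mG)$, $w\in D(\mL^{1/2})$, $v\in D(\mL)$:
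\begin{enumerate}[(M1)]
\item $\|y^\perp\|\le K\fr[y]^{1/2}$;
\item $\Pi\mG^*w=0$ and $\|\mG^*w\|\le K\|\mL^{1/2}w\|$;
\item $\Pi\mG^*\mF v=\mL v$, $\|\mG^*\mF v\|\le K\|\mL v\|$, and $|\ip y{\mF v}|\le\fr[y]^{1/2}\|\mL^{1/2}v\|$;
\item $\mL^{1/2}$ has a core of vectors $g\in D(\mG^2)$ with $\fr[g]=0$ and $\fr[\mG g]=\|\mL^{1/2}g\|^2$.
\end{enumerate}
Then $\mHC=1$ and $\|S(t)\|=1-\frac{\lambda_1}{12}t^3+o(t^3)$ for $t\to0+$.
\end{proposition}

\begin{proof}
Let $y\in D(\mG^2)$ and $r_j:=\fr[y_j]^{1/2}$. For $u\in\Pi\cH$, (M1) and (M3) give
\begin{equation}\label{mm}
 |\ip yu|=\big|\ip{\mG y}{\mF\mL^{-1}u}-\ip{y^\perp}{\mG^*\mF\mL^{-1}u}\big|\le|\ip{\mG y}{\mF\mL^{-1}u}|+K^2r_0\|u\|\,.
\end{equation}
With $u=\Pi y$ we get $\|\Pi y\|\le\lambda_1^{-1/2}\fr[\mG y]^{1/2}+K^2r_0$.
Together with (M1) and (M4), this shows that $\lambda=\lambda_1$ in~\eqref{lambda} and that (L1) holds.

For (L2), let $\Lambda\ge1$, $\mP:=1_{(\Lambda,\infty)}(\mL)\Pi$ and $\mQ:=\Pi-\mP$.
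By (M2), $\mG^*\mQ$ is bounded, and hence so is $\mQ\mG$.
Using \eqref{mm} with $u=\mP y$ and $\mG y=y_1+i\omega y$, we find
\[
 \|u\|^2\le\Lambda^{-1/2}r_1\|u\|+K^2r_0\|u\|+|\omega|\,|\ip y{\mF\mL^{-1}u}|\,.
\]
By (M3) and the Riesz representation theorem, there is $f\in\ran\mP$ with $\|f\|\le r_0$ and $\ip y{\mF\mL^{-1/2}g}=\ip fg$ for all $g\in\ran\mP\cap D(\mL^{1/2})$.
With $w:=\mL^{-1/2}f$ this gives $\ip y{\mF\mL^{-1}u}=\ip wy$.
By (M1) and (M2),
\[
 |\omega|\,|\ip yw|\le|\ip{y^\perp}{\mG^*w}|+|\ip{y_1}w|\le K^2r_0^2+\Lambda^{-1/2}r_0\|y_1\|\,.
\]
For $\cK:=\cK_{2,1}(\tau,\omega;y)$ we have $r_0^2\le\tau^2\cK$, $r_1^2\le\cK$ and $r_0\|y_1\|\le\cK$.
Thus
\[
 \|y\|^2-\|\mQ y\|^2=\|u\|^2+\|y^\perp\|^2\le C(\tau^2+\Lambda^{-1/2})\,\cK\,,
\]
where $C$ depends only on $K$.
This is (L2), and Theorem~\ref{th:coef} applies with $b_1=12$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{A shear flow with fractional index}

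Consider $\mG u=u''+i\sign(\xi)u$ in $L^2(-1,1)$ with Neumann boundary conditions.
This is a Fourier mode of advection and transverse diffusion in a shear flow with a velocity jump.
Here $\fr[u]=\|u'\|^2$, and $\mG$ is sectorial.
We show that $\delta(t)$ is of exact order $t^{5/2}$, so that $\mHC=3/4$.

Fix an odd $\zeta\in C_c^\infty(-1,1)$ with $\int\sign(\xi)\zeta(\xi)\dd\xi=1$.
For $u\in D(\mG^2)$ and $h\in(0,1]$, test the identity $\mG u=u''+i\sign(\xi)u$ with $\zeta(\xi/h)$.
Since $\int\zeta=0$, and $|g(\xi)-g(0)|\le|\xi|^{1/2}\|g'\|$ for $g\in H^1$, we obtain
\[
 h\,|u(0)|\le C\big(h^{-1/2}\|u'\|+h^{3/2}\|(\mG u)'\|\big).
\]
With $h=\tau^{1/2}$ this yields $\|u\|^2\le C\big(\tau^{-3/2}\fr[u]+\tau^{1/2}\fr[\mG u]\big)$.
Theorem~\ref{th:sect} gives $\delta\gtrsim t^{5/2}$.

For the converse, let $u(s):=S(s)1$, so that $\|u(s)-1\|=\bigO(s)$.
With the Neumann Laplacian $\Delta$,
\[
 u(s)=1+i\int_0^se^{(s-\sigma)\Delta}\big(\sign+\sign\cdot\,(u(\sigma)-1)\big)\dd\sigma\,.
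\]
The coefficients of $\sign$ in the Neumann eigenbasis are $\bigO(1/n)$, so $\|\partial_\xi e^{s\Delta}\sign\|=\bigO(s^{-1/4})$.
Moreover $\|\partial_\xi e^{s\Delta}\|\le s^{-1/2}$.
Hence $\|\partial_\xi u(s)\|=\bigO(s^{3/4})$, and \eqref{energy} gives $\delta\lesssim t^{5/2}$.

\subsection{Network of gas pipelines}

On the edges of a finite connected metric graph with at least one boundary vertex, consider
\[
 a\,\partial_tp+\partial_\xi q=0\,,\qquad b\,\partial_tq+\partial_\xi p=-d\,q\,.
\]
The coefficients $a,b,d$ are measurable and lie between two positive constants.
At inner vertices the pressure $p$ is continuous and the flux $q$ satisfies Kirchhoff's law; at boundary vertices $p=0$.
In~\cite[\S4.2]{AAM}, a finite element discretization of this model was shown to have HC-index~$1$.
We treat the PDE itself.

Let $V$ be the space of edgewise $H^1$-functions that satisfy the conditions on $p$, and let $\mD:=\partial_\xi$ with domain $V$.
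Then $\mD^*=-\partial_\xi$ with Kirchhoff's conditions.
In the variable $y=(a^{1/2}p,b^{1/2}q)$, with $\mB:=b^{-1/2}\mD a^{-1/2}$ and $\varrho:=d/b$,
\[
 \mG=\begin{bmatrix}0&\mB^*\\-\mB&-\varrho\end{bmatrix},\qquad
 \mG^*=\begin{bmatrix}0&-\mB^*\\\mB&-\varrho\end{bmatrix}.
\]
Let $\Pi$ project onto the first component, and set $\mL:=\mB^*\varrho\mB$ and $\mF v:=(0,-\varrho\mB v)$.
By Poincar\'e's inequality, $\mL$ has a positive lower bound.
We have $\fr[y]=\|\varrho^{1/2}y^\perp\|^2$, $\mG^*(w,0)=(0,\mB w)$ and $\mG^*\mF v=(\mL v,\varrho^2\mB v)$, which gives (M1)--(M3).
Condition (M4) holds with the core $D(\mB^*\mB)$.
By Proposition~\ref{prop:mm}, $\mHC=1$ and
\[
 \|S(t)\|=1-\frac{\lambda_1}{12}\,t^3+o(t^3)\,,\qquad
 \lambda_1=\inf_{0\ne p\in V}\frac{\int d\,b^{-2}\,|\partial_\xi p|^2}{\int a\,|p|^2}\,.
\]

\subsection{Kinetic Fokker--Planck equation with confinement}

Let $W\in C^\infty(\R^n)$ be bounded below, with $\nabla^2W\ge-K_0\mI$ for some $K_0\ge0$.
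Assume that $e^{-W}\dd\xi$ is a probability measure, and that $\nabla^*\nabla=-\Delta+\nabla W\cdot\nabla$ has the spectral gap $\lambda_W>0$ in $L^2(e^{-W}\dd\xi)$.
For $\beta>0$ consider
\[
 \mG f=-v\cdot\nabla_\xi f+\nabla W\cdot\nabla_vf+\beta(\Delta_vf-v\cdot\nabla_vf)
\]
on the functions of mean zero in $L^2\big((2\pi)^{-n/2}e^{-W(\xi)-|v|^2/2}\dd\xi\dd v\big)$.
For smooth $W$, the closure of this operator from $C_c^\infty(\R^{2n})$ is maximal dissipative in the full space $L^2$, see~\cite[\S5.2]{HN}.
The same holds after reversing the sign of the first two terms.
Hence that reversal gives $\mG^*$, both operators have their maximal distributional domains, and $\fr[f]=\beta\|\nabla_vf\|^2$.

Let $\Pi$ be the average in $v$, and set $\mL:=\beta\nabla^*\nabla$ and $\mF w:=-\beta\,v\cdot\nabla w$.
Condition (M1) is the Gaussian Poincar\'e inequality, and (M2) follows from $\mG^*w=v\cdot\nabla w$.
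Next,
\[
 \mG^*\mF w=\mL w-\beta\big(v^\top\nabla^2w\,v-\Delta w\big)+\beta^2\,v\cdot\nabla w\,,\qquad
 \ip f{\mF w}=-\beta\ip{\nabla_vf}{\nabla w}\,.
\]
The last two terms of $\mG^*\mF w$ have zero average in $v$.
They are bounded by a multiple of $\|\mL w\|$, because of the spectral gap and Bochner's inequality
\[
 \|\nabla^2w\|^2\le\|\nabla^*\nabla w\|^2+K_0\|\nabla w\|^2 .
\]
The latter extends from the core $C_c^\infty(\R^n)$ to the domain of $\nabla^*\nabla$.
This proves (M3).
The same computation shows that $\mG w=-v\cdot\nabla w\in D(\mG)$ for $w\in D(\mL)$, with $\fr[\mG w]=\beta\|\nabla w\|^2$.
This is (M4). Therefore $\mHC=1$ and
\[
 \|S(t)\|=1-\frac{\beta\lambda_W}{12}\,t^3+o(t^3)\,.
\]
For quadratic potentials this is known from the explicit formulas of~\cite{GM}.
For general $W$ the equation does not split into modes of the form treated in~\cite{AAMN2,RG1,RG2}.

\section{Conclusions}

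The HC-index extends to all regular semi-dissipative Hamiltonian DAEs in Hilbert spaces, and it still determines the exponent of the short time decay, provided that it may take real values.
The Gram function determines the decay up to universal constants.
The Kalman function does so up to a sharp double logarithm, and finite Kalman sums suffice in the sectorial case.
The leading coefficient was identified only under the hypotheses (L1) and (L2).
We do not claim that they are necessary, and they give no rate for the remainder.

\begin{thebibliography}{99}
\small

\bibitem{AAC}
F.~Achleitner, A.~Arnold, and E.~A. Carlen.
The hypocoercivity index for the short time behavior of linear time-invariant ODE systems.
arXiv:2109.10784.

\bibitem{AAM}
F.~Achleitner, A.~Arnold, and V.~Mehrmann.
Hypocoercivity and controllability in linear semi-dissipative Hamiltonian ODEs and DAEs.
arXiv:2104.07619.

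\bibitem{AAMN}
F.~Achleitner, A.~Arnold, V.~Mehrmann, and E.~A. Nigsch.
Hypocoercivity in Hilbert spaces.
arXiv:2307.08280.

\bibitem{AAMN2}
F.~Achleitner, A.~Arnold, V.~Mehrmann, and E.~A. Nigsch.
Long- and short-time behavior of hypocoercive evolution equations via modal decompositions.
arXiv:2501.15879.

\bibitem{AEMN}
A.~Arnold, S.~Egger, V.~Mehrmann, and E.~A. Nigsch.
Connection of hypocoercivity and hypocontractivity via the Cayley transform.
arXiv:2601.09656.

\bibitem{Ba}
T.~Bang.
The theory of metric spaces applied to infinitely differentiable functions.
\emph{Math. Scand.}, 1:137--152, 1953.

\bibitem{BZ}
N.~Burq and M.~Zworski.
Geometric control in the presence of a black box.
\emph{J. Amer. Math. Soc.}, 17:443--471, 2004.

\bibitem{DMS}
J.~Dolbeault, C.~Mouhot, and C.~Schmeiser.
Hypocoercivity for linear kinetic equations conserving mass.
\emph{Trans. Amer. Math. Soc.}, 367:3807--3828, 2015.

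\bibitem{GM}
S.~Gadat and L.~Miclo.
Spectral decompositions and $L^2$-operator norms of toy hypocoercive semi-groups.
\emph{Kinet. Relat. Models}, 6:317--372, 2013.

\bibitem{GHR}
H.~Gernandt, F.~E. Haller, and T.~Reis.
A linear relation approach to port-Hamiltonian differential-algebraic equations.
arXiv:2010.01936.

\bibitem{HN}
B.~Helffer and F.~Nier.
\emph{Hypoelliptic estimates and spectral theory for Fokker--Planck operators and Witten Laplacians}.
Lecture Notes in Math. 1862. Springer, 2005.

\bibitem{Ho}
L.~H\"ormander.
\emph{The analysis of linear partial differential operators I}.
Springer, 1983.

\bibitem{MZ}
V.~Mehrmann and H.~Zwart.
Abstract dissipative Hamiltonian differential-algebraic equations are everywhere.
arXiv:2311.03091.

\bibitem{Mi}
L.~Miller.
Resolvent conditions for the control of unitary groups and their approximations.
\emph{J. Spectr. Theory}, 2:1--55, 2012.

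\bibitem{Mo}
P.~Monmarch\'e.
Generalized $\Gamma$ calculus and application to interacting particles on a graph.
\emph{Potential Anal.}, 50:439--466, 2019.

\bibitem{RG1}
M.~Roschkowski and H.~Gernandt.
Long- and short-time behavior of hypocoercive evolution equations with higher index via modal decompositions.
arXiv:2512.07617.

\bibitem{RG2}
M.~Roschkowski and H.~Gernandt.
A toolbox for quantitative rate comparisons of the long- and short-time decay of degenerately dissipative systems.
arXiv:2612.15865.

\bibitem{Vi09}
C.~Villani.
Hypocoercivity.
\emph{Mem. Amer. Math. Soc.}, 202(950), 2009.

\end{thebibliography}

\end{document}
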